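\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}

\title{The Vervaat transform of Brownian bridges\\ via the Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a continuous path on $[0,1]$, the Vervaat transform interchanges the portions before and after the first minimum. Lupu, Pitman and Tang proved that it turns a Brownian bridge with negative endpoint into a Brownian excursion followed by a first passage bridge, and they found the law of the splitting time. We give a short proof of their theorem. By the Markov property and Fubini's theorem, cutting the bridge at a random level just above its minimum produces two consecutive first passage bridges. The first becomes the excursion as the level descends to the minimum. The proof uses no random walk approximation, no excursion theory and no decomposition at the minimum. Vervaat's theorem is a consequence rather than an input.

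\medskip
\noindent\textbf{Keywords:} Brownian bridge; first passage bridge; Markov property; path decomposition; Vervaat transform.

\noindent\textbf{AMS MSC:} 60J65.
\end{abstract}

\section{Introduction and main results}

Lupu, Pitman and Tang \cite{LPT}, motivated by the quantile transform of Assaf et al.\ \cite{AFP}, determined the law of the Vervaat transform of a Brownian bridge with arbitrary endpoint. The transform is defined as follows. Given $w\in\mathcal C[0,1]$ with $w_0=0$, and $a\in[0,1]$, the cyclic shift of $w$ at time $a$ is
$$
(\theta_a w)_u:=\begin{cases} w_{a+u}-w_a & \text{for } 0\le u\le 1-a,\\ w_{a+u-1}+w_1-w_a & \text{for } 1-a\le u\le 1.\end{cases}
$$
Then $V(w):=\theta_{\tau(w)}w$, where $\tau(w)$ is the first time at which $w$ is minimal. Write $B^{\lambda,br}$ for the Brownian bridge of length $1$ from $0$ to $\lambda$, and $B^{ex}$ for the normalized Brownian excursion. The case $\lambda=0$ is classical.

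\begin{theorem}[Vervaat \cite{Vervaat}, Biane \cite{Biane}]\label{VB}
The process $V(B^{0,br})$ has the law of $B^{ex}$. Conversely, if $U$ is uniform on $[0,1]$ and independent of $B^{ex}$, then $\theta_U B^{ex}$ has the law of $B^{0,br}$.
\end{theorem}

The purpose of this note is to give a simpler proof of the main theorem of \cite{LPT}, which treats $\lambda<0$.

\begin{theorem}[{\cite[Theorem 1.3]{LPT}}]\label{main}
Fix $\lambda<0$ and set $Z^\lambda:=\inf\{u>0;\ V(B^{\lambda,br})_u=0\}$. Then $Z^\lambda$ has density
\begin{equation}\label{density}
f_{Z^\lambda}(t)=\frac{|\lambda|}{\sqrt{2\pi t(1-t)^3}}\exp\left(-\frac{\lambda^2t}{2(1-t)}\right),\qquad 0<t<1.
\end{equation}
Conditionally on $Z^\lambda=t$, the restrictions of $V(B^{\lambda,br})$ to $[0,t]$ and to $[t,1]$ are independent, and
\begin{itemize}
\item the first is a Brownian excursion of length $t$;
\item the second is a first passage bridge of length $1-t$ from $0$ to $\lambda$.
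\end{itemize}
Moreover, if $A^\lambda:=1-\tau(B^{\lambda,br})$, then $A^\lambda/Z^\lambda$ is uniform on $[0,1]$ and independent of $V(B^{\lambda,br})$.
\end{theorem}

The last assertion is a separate theorem in \cite[Section 2.1]{LPT}. Here it comes out of the same computation. Positive endpoints are reduced to negative ones by time reversal, see \cite[Corollary 1.4]{LPT}.

Two proofs are given in \cite{LPT}. The first, from Pitman and Tang \cite{PT}, combines a bijection of \cite{AFP} with path counting, a local limit argument and invariance principles for conditioned walks. The second, from Lupu \cite{Lupu}, is brief but rests on two substantial results: the agreement formula of Pitman and Yor \cite{PY}, which decomposes a bridge at its extremum, and Vervaat's theorem itself. As noted in \cite{PT}, the result also follows from the local Williams decomposition, which Fitzsimmons \cite{Fitz} derives from the theory of exit systems.

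The difficulty in cutting at the minimum is that $\tau$ is not a stopping time. We cut instead at the first passage times of the levels lying within $\eps$ of the minimum. Averaging over these levels gives an exact formula, \eqref{exact} below, in which one can let $\eps\to0$ by dominated convergence. Besides the Markov property and the density of Brownian hitting times, we need only the standard description of first passage bridges and excursions as three dimensional Bessel bridges.

Two ideas are borrowed. Bertoin, Chaumont and Pitman \cite[Theorem 7]{BCP} turned a Brownian bridge into a first passage bridge by shifting it at the first passage time of a uniformly chosen level. Our Proposition \ref{key} is a localized form of their theorem, and we prove it directly; see Alili et al.\ \cite{ACD} for related identities on ladder processes. Chaumont and Uribe Bravo \cite{CU} obtained the Vervaat transform of a bridge from $0$ to $0$ as a limit of shifts at random times near the minimum, sampled from the occupation measure. What we add is the observation that the shift of \cite{BCP}, confined to levels near the minimum, already has the two-piece structure of Theorem \ref{main}, with an explicit splitting density.

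\medskip
\noindent\textbf{Organization of the paper:}
\begin{itemize}
\item Section \ref{s2} proves Theorem \ref{main}. We recall the standard facts on bridges (Subsection \ref{s21}), compute the law of the shifted bridge (Subsection \ref{s22}), and let $\eps\to0$ (Subsection \ref{s23}).
\item Section \ref{s3} inverts the transform and deduces Theorem \ref{VB}.
\end{itemize}

\section{Path decomposition of Vervaat bridges}\label{s2}

Throughout this section $\ell:=|\lambda|>0$ and $0<\eps<\ell$.

\subsection{Bridges and first passage bridges}\label{s21}

All paths are continuous and start at $0$. We write $w\otimes w'$ for the path which follows $w$ and then the increments of $w'$. Thus $\theta_a(w\otimes w')=w'\otimes w$ when $w$ and $w'$ have lengths $a$ and $1-a$. For two measures on paths, $\mathbf Q\circ\mathbf Q'$ is the image of their product under $(w,w')\mapsto w\otimes w'$. For $x>0$, let $T_x$ be the first time a path hits $-x$, with $T_x=\infty$ if it never does.

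Let $W$ be a standard Brownian motion. The densities of $W_t$ and of $T_x(W)$ are
$$
p_t(y):=\frac{1}{\sqrt{2\pi t}}\,e^{-y^2/2t}\qquad\text{and}\qquad g_t(x):=\frac{x}{t}\,p_t(x).
$$
As in \cite{PY,LPT}, it is convenient to weight bridge laws by these densities:
\begin{itemize}
\item $\BB^t_y$ is $p_t(y)$ times the law of the Brownian bridge of length $t$ from $0$ to $y$;
\item $\FF^t_x$ is $g_t(x)$ times the law of the first passage bridge of length $t$ from $0$ to $-x$, that is, of $W|_{[0,t]}$ given $T_x=t$.
\end{itemize}
So $\int_{\mathbb R}\BB^t_y\,dy$ is the law of $W|_{[0,t]}$, and $\int_0^\infty\FF^t_x\,dt$ is the law of $W|_{[0,T_x]}$. The usual versions of these conditional laws (see e.g.\ \cite{FPY}) are specified as follows. On paths observed up to a time $r<t$, the measures $\BB^t_y$ and $\FF^t_x$ have respective densities
\begin{equation}\label{h}
p_{t-r}(y-W_r)\qquad\text{and}\qquad 1_{\{T_x>r\}}\,g_{t-r}(x+W_r)
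\end{equation}
relative to Wiener measure. In this notation the Markov property reads as follows.

\begin{lemma}\label{markov}
For $x>0$ and $0<s<1$,
\begin{align}
1_{\{T_x<1\}}\,\BB^1_{-\ell}&=\int_0^1 \FF^{t}_x\circ\BB^{1-t}_{x-\ell}\;dt,\label{M1}\\
1_{\{T_\eps>s\}}\,\FF^1_\ell&=\int_0^\infty \big(1_{\{T_\eps=\infty\}}\BB^{s}_{z-\ell}\big)\circ\FF^{1-s}_{z}\;dz,\label{M2}\\
\FF^1_\ell&=\int_0^1 \FF^{t}_\eps\circ\FF^{1-t}_{\ell-\eps}\;dt.\label{M3}
\end{align}
\end{lemma}

\begin{proof}
Cut $W$ at time $T_x$, $s$ and $T_\eps$ respectively. The law of the initial piece supplies the integral and the first factor, with $z=\ell+W_s$ in \eqref{M2}. The later increments form an independent Brownian motion $W'$. If the cut occurs before $r<1$, the density \eqref{h} of the left side at time $r$ is the density \eqref{h} of the second factor, evaluated at $W'$. For instance, if $T_x=t<r$, then
$$
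p_{1-r}(-\ell-W_r)=p_{(1-t)-(r-t)}(x-\ell-W'_{r-t}).
$$
Hence both sides agree up to time $r$ on the event that the cut precedes $r$. Now let $r\uparrow1$.
\end{proof}

Next, let $b$ be a standard Brownian bridge in $\mathbb R^3$ and $e$ a unit vector. For $x\ge0$ and $t>0$, put
\begin{equation}\label{bessel}
F^{x,t}_u:=\big|\,x(1-u/t)\,e+\sqrt t\;b_{u/t}\big|-x,\qquad 0\le u\le t,
\end{equation}
so that $x+F^{x,t}$ is the three dimensional Bessel bridge of length $t$ from $x$ to $0$. We use two standard facts.
\begin{itemize}
\item $F^{0,t}$ is a Brownian excursion of length $t$ \cite[Chapter XII, \S4]{RY}.
\item For $x>0$, $F^{x,t}$ is a first passage bridge of length $t$ from $0$ to $-x$ \cite{BY}.
\end{itemize}
The second can be read off from \eqref{h}. Indeed, the Bessel process is the $h$-transform of Brownian motion killed at $0$ with $h(y)=y$, and $g_t(y)/(2\pi y)$ is the heat kernel of $\mathbb R^3$ at distance $y$.

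\subsection{Shifting the bridge above its minimum}\label{s22}

Write $B:=B^{\lambda,br}$, $M:=-\min B\ge\ell$, and let $T_x$ refer to $B$ when no other path is indicated. The next identity exchanges an integral over the levels of a bridge for an integral over the times of a first passage bridge.

\begin{proposition}\label{key}
For every measurable $\Phi\ge0$ on $\mathcal C[0,1]\times[0,1]$,
\begin{equation}\label{exchange}
p_1(\ell)\;\E\int_{M-\eps}^{M}\Phi(\theta_{T_x}B,\,1-T_x)\,dx=\int\FF^1_\ell(dv)\int_0^{T_\eps(v)}\Phi(v,s)\,ds .
\end{equation}
\end{proposition}

\begin{proof}
A positive number $x\neq M$ lies in $(M-\eps,M)$ exactly when $T_x<1$ and $B$ stays above $-x-\eps$ after time $T_x$. The shift at $T_x$ interchanges the two pieces in \eqref{M1}. So by Fubini's theorem and \eqref{M1} with $t=1-s$, the left side of \eqref{exchange} equals
$$
\int_0^\infty dx\int_0^1ds\iint \FF^{1-s}_x(dw)\,\BB^s_{x-\ell}(dw')\;1_{\{T_\eps(w')=\infty\}}\,\Phi(w'\otimes w,\,s).
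$$
Integrate in $x$ first. By \eqref{M2}, the result is $\int_0^1ds\int\FF^1_\ell(dv)\,1_{\{T_\eps(v)>s\}}\Phi(v,s)$, which is the right side.
\end{proof}

Let $\widetilde F$ be an independent copy of the family \eqref{bessel}, and let $U$ be uniform on $[0,1]$ and independent of both. For $0\le x<\ell$ and $0<t<1$, set
$$
X^{x,t}:=F^{x,t}\otimes\widetilde F^{\ell-x,\,1-t}.
$$
Since $T_\eps(X^{\eps,t})=t$, formula \eqref{M3} turns the right side of \eqref{exchange} into
$$
\int_0^1 t\,g_t(\eps)\,g_{1-t}(\ell-\eps)\;\E\,\Phi(X^{\eps,t},\,tU)\,dt .
$$
But $t\,g_t(\eps)=\eps\,p_t(\eps)$. Dividing by $\eps\,p_1(\ell)$, we arrive at the exact formula
\begin{equation}\label{exact}
\E\left[\frac1\eps\int_{M-\eps}^{M}\Phi(\theta_{T_x}B,\,1-T_x)\,dx\right]
=\int_0^1\frac{p_t(\eps)\,g_{1-t}(\ell-\eps)}{p_1(\ell)}\;\E\,\Phi(X^{\eps,t},\,tU)\,dt .
\end{equation}

\subsection{Passage to the limit}\label{s23}

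\begin{proof}[Proof of Theorem \ref{main}]
Take $\Phi\ge 0$ bounded and continuous in \eqref{exact}, and let $\eps\downarrow0$.

Consider the left side. By continuity of the path, $T_x\uparrow T_M=\tau(B)$ as $x\uparrow M$, and $a\mapsto\theta_aB$ is continuous for the uniform norm. By bounded convergence, the left side tends to $\E\,\Phi(V(B),A^\lambda)$.

Consider the right side. By \eqref{bessel}, $\|X^{\eps,t}-X^{0,t}\|_\infty\le2\eps$. Also $p_t(\eps)\le t^{-1/2}$, and $g_r(y)=y^{-2}g_{r/y^2}(1)\le y^{-2}$ for all $r,y>0$. So for $\eps\le\ell/2$ the integrand is at most a constant times $t^{-1/2}$, and dominated convergence applies. The weight converges to
$$
\frac{p_t(0)\,g_{1-t}(\ell)}{p_1(\ell)}=\frac{\ell}{\sqrt{2\pi t(1-t)^3}}\exp\left(\frac{\ell^2}{2}-\frac{\ell^2}{2(1-t)}\right)=f_{Z^\lambda}(t),
$$
the function in \eqref{density}. Therefore
\begin{equation}\label{final}
\E\,\Phi(V(B),A^\lambda)=\int_0^1 f_{Z^\lambda}(t)\;\E\,\Phi(X^{0,t},\,tU)\,dt .
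\end{equation}
Such functions $\Phi$ determine the law of $(V(B),A^\lambda)$. The path $X^{0,t}$ is an excursion of length $t$ followed by an independent first passage bridge of length $1-t$ from $0$ to $\lambda$. Its first return to $0$ is at time $t$, because the excursion is positive on $(0,t)$. Thus the mixing variable $t$ in \eqref{final} is $Z^\lambda$, and all assertions of the theorem follow.
\end{proof}

\section{The theorems of Vervaat and Biane}\label{s3}

Since $B^{\lambda,br}=\theta_{A^\lambda}V(B^{\lambda,br})$, the last assertion of Theorem \ref{main} gives the inverse transform found in \cite{LPT}.

\begin{corollary}
Let $\lambda<0$, and let $U$ be uniform on $[0,1]$ and independent of $B^{\lambda,br}$. Then $\theta_{UZ^\lambda}V(B^{\lambda,br})$ has the law of $B^{\lambda,br}$.
\end{corollary}

It is observed in \cite{LPT} that the classical results are limits as $\lambda\uparrow0$. Section \ref{s2} did not use them, so this limit proves them.

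\begin{proof}[Proof of Theorem \ref{VB}]
Take $B^{\lambda,br}_u=B^{0,br}_u+\lambda u$, and put $A^0:=1-\tau(B^{0,br})$. Almost surely $B^{0,br}$ has a unique minimizer, so $(V(B^{\lambda,br}),A^\lambda)\to(V(B^{0,br}),A^0)$ as $\lambda\uparrow0$. By \eqref{density}, $Z^\lambda\to1$ in probability. By \eqref{bessel}, $F^{0,t}\otimes\widetilde F^{\ell,1-t}\to F^{0,1}$ uniformly as $(t,\ell)\to(1,0)$. Hence \eqref{final} shows that $(V(B^{0,br}),A^0)$ has the law of $(B^{ex},U)$. This is the first assertion, and the second follows from $B^{0,br}=\theta_{A^0}V(B^{0,br})$.
\end{proof}

\end{document}
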